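\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\frontier}{\textnormal{\textsc{Frontier}}}

\begin{document}

\title{A Counting Proof for Mining Games with Pay Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the mining game in which honest miners leave an amount $w$ to
whoever extends their blocks. Koutsoupias, Lazos, Ogunlana and Serafino showed
that, when blocks are released immediately, a suitable $w$ makes honest mining
a best response for any miner with hash power $p<1/2$. We prove this theorem
by counting blocks, using only linearity of expectation. The count shows that
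$w=p/(1-p)^2$ works, and that $w=2$ works for all $p\le 1/2$ at once. When
blocks may be withheld, a similar count raises the proven threshold from
$0.344$ to $(3-\sqrt5)/2\approx 0.382$.
\end{abstract}

\section{Introduction}
The bitcoin protocol~\cite{nakamoto} asks every miner to work at the end of
the longest chain and to publish each block as soon as he finds it. This
behavior is known as the \frontier{} strategy. Nothing enforces it, and a
miner with well under half of the computational power can do better by
building a competing branch that displaces the blocks of the
others~\cite{eyalsirer,kkkt}.

Koutsoupias, Lazos, Ogunlana and Serafino~\cite{klos} proposed a remedy: an
honest miner attaches to his block a \emph{pay-forward} amount $w$, which goes
to the owner of the next block of the chain. Their main
theorem~\cite[Theorem~1]{klos} concerns the game in which blocks cannot be
withheld. It states that for each $p<1/2$ there is a $w$ which makes
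\frontier{} the best response of a miner with hash power $p$, when all the
others mine honestly and pay forward $w$.

Their proof distinguishes cases by what an optimal strategy does when it is
one block behind. In each of the two nontrivial cases it sets up a Markov
chain, bounds the stationary rate of pay-forward rewards, and maximizes this
bound over the unknown transition probabilities with the help of a gambler's
ruin estimate from~\cite{kkkt}. It does not produce a value of $w$.

In this work we show that there is no need to know how the races between
branches end. Between two pay-forward rewards, the deviating miner must let
the honest miners extend one of his blocks. Each chance they get to do so
succeeds with probability $1-p$, whatever his strategy, and these chances are
easy to count.

\subsection{Our Results}
For immediate release, we prove that \frontier{} is a best response whenever
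\[
	\frac{p}{(1-p)^2}\le w\le\frac1p
\]
(Theorem~\ref{thm:immediate}). This interval contains $2$ for every
$p\le1/2$, so the theorem of~\cite{klos} follows. The proof is self-contained
and applies to all strategies, including randomized and history-dependent
ones. The analysis in~\cite{klos} takes place in a reduced game with two
branches. In that game our proof does not need the upper limit, and every
$w\ge p/(1-p)^2$ works (Corollary~\ref{cor:reduced}). In the game on trees the
upper limit is necessary.

For strategic release, we prove that $w=p/(1-p)^2$ works as long as it is at
most $1$, that is, for $p\le(3-\sqrt5)/2\approx0.382$
(Theorem~\ref{thm:strategic}). The threshold proved
in~\cite[Theorem~3]{klos} is $0.344$, and the experiments there suggested
about $0.38$.

Our amounts are sufficient, but we do not claim that they are minimal. The
linear programs of~\cite{klos} give smaller ones for games of bounded depth.
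We also do not revisit the incentives of the small miners to pay.

\subsection{Related Work}
Eyal and Sirer~\cite{eyalsirer} showed that a minority can profit by
withholding blocks, and Sapirshtein et al.~\cite{ssz} computed nearly optimal
ways of doing so. Kiayias et al.~\cite{kkkt} introduced the immediate and
strategic release games, without pay forward, and analyzed them with potential
functions. More recently, Sakurai et al.~\cite{sns} obtained nearly tight
thresholds in a richer model, and Mueller-Frank et al.~\cite{mpt} obtained an
equilibrium for all hash powers below $1/2$ by changing the rule for switching
branches. Neither model has pay forward. The closest work to ours
is~\cite{klos}, from which we take the model, and we know of no other proof of
its main theorem.

Counting blocks is a familiar technique in this area. The fact that every
honest block occupies a new level underlies the chain quality bound of Garay
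et al.~\cite{gkl} and the bound $p/(1-p)$ on an attacker's share of the chain
in~\cite[Proposition~1]{ssz}. Grunspan and P\'erez-Marco~\cite{gpm18,gpm22}
compared expected block counts at a stopping time to show that honest mining
is optimal if the difficulty is fixed, or if its adjustment accounts for
orphan blocks. Niu et al.~\cite{nwgf} counted adjacent blocks with different
owners in their study of fees in Bitcoin-NG. What we add is a bound on the
pay-forward rewards of an arbitrary strategy that offsets what it gains from
forking.

\section{Model and Notation}
We use the game of~\cite{klos}, with the honest miners merged into one player
as they are there. A block is worth $1$, and there are two parameters:
\begin{enumerate}
	\item the hash power $p\in(0,1)$ of Miner~1, who may deviate. The honest
	player, Miner~2, has hash power $q=1-p$.
	\item the amount $w\ge0$ that Miner~2 pays forward with each block.
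\end{enumerate}

\begin{definition}[State]\label{def:state}
	The blocks form a rooted tree. The root belongs to nobody and pays nothing
	forward. The \emph{level} of a block is its distance from the root, and no
	miner may have two blocks at the same level~\cite[Definition~1]{klos}. The
	first block released at a level \emph{opens} that level. The \emph{tip} is
	the block that most recently opened a level, or the root if there is none.
\end{definition}

The game starts from the root and proceeds in \emph{phases}. In each phase
both miners choose a block to extend. Then a winner is drawn independently of
the past, Miner~1 with probability $p$ and Miner~2 with probability $q$, and
he adds a child to the block he chose.

\begin{definition}[\frontier]
	A miner who plays $\frontier(w)$ always chooses the tip, releases each of
	his blocks at once, and pays forward $w$ with it. We write \frontier{} for
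	$\frontier(0)$.
\end{definition}

Miner~2 plays $\frontier(w)$ throughout. Thus, as in~\cite{klos}, he leaves
his branch only for a strictly longer one. Miner~1 may use randomness and the
whole history. We may assume that he pays nothing forward, since such a
payment does not influence Miner~2 and at best comes back to Miner~1.

\begin{definition}[Payments]
	Stop the game when level $k$ is opened, and call the path from the root to
	the tip the \emph{chain}. Miner~1 receives $1$ for each of his blocks on
	the chain, and a further $w$ if its parent belongs to Miner~2. We write
	$G_k$ for his expected gain. His utility is $\limsup_{k\to\infty}G_k/k$.
\end{definition}

This is the game of depth $d=\infty$ in~\cite{klos}. A finite $d$ only forbids
some forks and delays the payments by $d$ levels, so our best response results
cover it too.

Fix $k$ and a strategy of Miner~1. We need one fact from probability.

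\begin{lemma}\label{lem:count}
	Suppose that some phases are marked, each before its winner is drawn, and
	that their expected number is $m$. Then in expectation Miner~1 wins $pm$
	of them and Miner~2 wins $qm$.
\end{lemma}
\begin{proof}
	Given that phase $j$ is played and marked, the two miners win it with
	probabilities $p$ and $q$. Sum over $j$.
\end{proof}

Let $n$ be the expected number of phases, so that the miners find $pn$ and
$qn$ blocks in expectation. Every block of Miner~2 opens a level. Hence $n$ is
finite, and if $r$ is the expected number of levels opened by Miner~1, then
\begin{equation}\label{eq:levels}
	k=qn+r.
\end{equation}
A \emph{handover} is a block of Miner~1 that is followed on the chain by a
block of Miner~2. There is a handover between any two pay-forward rewards of
Miner~1. So if $M$ is the expected number of his blocks on the chain and $H$
is the expected number of handovers, then
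\begin{equation}\label{eq:gain}
	G_k\le M+w(H+1).
\end{equation}

\section{Immediate Release}\label{sec:immediate}
In this section every block is released as soon as it is mined. We first
record what Miner~1 earns by being honest, as in~\cite[Lemma~1]{klos}, and
then show that he cannot earn more.

\begin{lemma}\label{lem:honest}
	The utility of \frontier{} is $g=p+pqw$.
\end{lemma}
\begin{proof}
	The owners of the blocks on the chain are independent. Each block belongs
	to Miner~1 with probability $p$, and each block after the first brings him
	$w$ with probability $qp$.
\end{proof}

\begin{theorem}\label{thm:immediate}
	If $p/q^2\le w\le1/p$, then every strategy of Miner~1 has $G_k\le gk+w$
	for all $k$, and so \frontier{} is a best response to $\frontier(w)$. In
	particular, this holds with $w=2$ for every $p\le1/2$.
\end{theorem}
\begin{proof}
	Call a block of Miner~1 \emph{idle} if he mines it while he owns the tip
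	and it does not open a level. Let $s$ be the expected number of idle
	blocks. Since $r$ and $s$ count disjoint sets of his blocks, $r+s\le pn$.

	An idle block is never on the chain. Otherwise, let $h$ be the level of
	the tip when it was mined. The block of the chain at level $h$ would be
	the idle block or one of its descendants, and so would be newer than that
	tip. But Miner~1 cannot mine at level $h$ again, and all later blocks of
	Miner~2 are deeper. Hence
	\[
		M\le pn-s.
	\]

	Each handover comes from a phase that begins with Miner~1 owning the tip
	and is won by Miner~2. A phase begins in this way only if, in the
	preceding phase, Miner~1 opened a level or mined an idle block. By
	Lemma~\ref{lem:count},
	\[
		H\le q(r+s).
	\]

	We substitute these two bounds and \eqref{eq:levels} into
	\eqref{eq:gain}:
	\begin{align}
		G_k-gk &\le pn-s+wq(r+s)+w-g(qn+r)\notag\\
		&= w-(q^2w-p)(pn-r-s)-q(1-pw)\,s. \label{eq:main}
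	\end{align}
	To check the equality, note that on both sides the coefficients of $n$,
	$r$ and $s$ are $p^2-pq^2w$, $q^2w-p$ and $qw-1$. For
	$p/q^2\le w\le1/p$, both terms subtracted in \eqref{eq:main} are
	nonnegative. Finally, $p\le1/2$ gives $p/q^2\le2\le1/p$.
\end{proof}

\subsection{The range of $w$}
Inequality \eqref{eq:main} holds for all $p\in(0,1)$ and $w\ge0$, and it also
explains what happens inside and beyond our interval.

Suppose first that $p/q^2<w<1/p$, as is the case for $w=2$ and $p<1/2$. Then
\eqref{eq:main} gives $G_k\le gk+w-\varepsilon(pn-r)$ for some $\varepsilon>0$
depending only on $p$ and $w$. Here $pn-r$ is the expected number of blocks
that Miner~1 mines without extending a longest branch. A strategy that mines
such blocks at a positive rate is therefore strictly worse than \frontier{}.
In this sense the best response is unique.

Next, consider the reduced game in which the theorem was originally proved,
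given by recurrence~(1) of~\cite{klos}. There Miner~1 keeps a single branch,
which he may extend or abandon for a block on the branch of Miner~2. When he
overtakes, the game restarts from his last block, and his only move is to mine
there. The recurrence does not forbid mining twice at a level. In this game
all sufficiently large amounts work.

\begin{corollary}\label{cor:reduced}
	In the reduced game, \frontier{} is a best response to $\frontier(w)$ for
	every $p\in(0,1)$ and every $w\ge p/q^2$.
\end{corollary}
\begin{proof}
	Miner~1 mines at the tip whenever he owns it, so there are no idle blocks.
	The rule of one block per level was used only for idle blocks. Hence
	\eqref{eq:main} holds with $s=0$ and gives $G_k\le gk+w$.
\end{proof}

There is no paradox for $p>1/2$. Such a $w$ gives $g\ge p/q>1$, which is more
than Miner~1 would get by owning the whole chain.

In the game on trees, on the other hand, \frontier{} is not a best response
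when $w>1/p$. Let Miner~1 mine at the tip with one exception: after extending
a block of Miner~2, he spends one phase trying to mine a sibling of that
block. Each of his blocks is then either idle or opens a level, and every tip
stays on the chain. So $r+s=pn$, the bounds leading to \eqref{eq:main} are
tight up to additive constants, and
\[
	G_k=gk+q(pw-1)s+O(1).
\]
Any three consecutive phases won by Miners $2,1,1$ produce an idle block, so
$s=\Omega(k)$ and his utility exceeds $g$.

\section{Strategic Release}\label{sec:strategic}
Miner~1 may now keep blocks private and mine on them. Between phases he may
release any of them, one at a time and parents first. A level is still opened
by the first block \emph{released} there, so \eqref{eq:levels} and
\eqref{eq:gain} remain valid. We only have to count the handovers differently.
The argument does not use the rule of one block per level, so it also covers
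the reduced game of~\cite[Section~4]{klos}.

\begin{theorem}\label{thm:strategic}
	Let $p\le(3-\sqrt5)/2$ and $w=p/q^2$. With strategic release, every
	strategy of Miner~1 has $G_k\le gk+w$ for all $k$, and so \frontier{} is a
	best response to $\frontier(w)$.
\end{theorem}
\begin{proof}
	The bound on $p$ says that $w\le1$, and the choice of $w$ gives $g=p/q$.
	Let $u$ be the expected number of blocks of Miner~1, released or not, that
	are off the chain. Then $M=pn-u$.

	Mark a phase if it begins with a block of Miner~1 as the tip and is the
	first phase to begin with that tip. The expected number of marked phases
	is at most $r$, so Miner~2 wins at most $qr$ of them in expectation.

	Let $y$ be a handover and $z$ the next block of the chain. Since $y$ was
	the tip when $z$ was mined, $y$ has a marked phase of its own. If Miner~1
	wins that phase, his new block is mined after $y$ and before $z$. It is
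	then off the chain, because the chain lists its blocks in the order in
	which they were mined. Hence $H\le qr+u$, and by \eqref{eq:gain} and
	\eqref{eq:levels},
	\[
		G_k\le pn-u+w(qr+u+1)\le pn+\frac pq\,r+w=gk+w.\qedhere
	\]
\end{proof}

\end{document}
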